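# Parameter-elliptic problems with boundary data of arbitrary negative order under sharp Hölder assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Ploß, Rau and Seiler solved general parameter-elliptic problems of order $2m$ in domains for boundary data of Besov order greater than $-1$, under smoothness assumptions that grow with $m$. We prove unique solvability, with estimates uniform in the parameter, for data of any negative order. To reach order $-\varsigma$ we need a $C^{1+\varsigma+\varepsilon}$ boundary and $C^{\varsigma+\varepsilon}$ coefficients, whatever $m$ is, apart from the smoothness needed to formulate any boundary conditions of positive order. Examples show that $\varepsilon$ cannot be dropped.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$, $\Omega\subset\mathbb R^n$ and $\Gamma=\partial\Omega$. We study

$$(\lambda-A)u=f\ \text{ in }\Omega,\qquad B_ju=g_j\ \text{ on }\Gamma\quad(j=1,\dots,m),\tag{1.1}$$

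where $A=\sum_{|\alpha|\le2m}a_\alpha D^\alpha$, $B_j=\sum_{|\beta|\le m_j}b_{j\beta}\,\gamma D^\beta$, $m_j<2m$, and $\gamma$ is the trace. Write $B^\sigma=B^\sigma_{pp}$. A solution of regularity $\tau\le 2m$ corresponds to data $g_j\in B^{s_j}(\Gamma)$, where

$$s=\tau-1/p,\qquad s_j=s-m_j .$$

### Known results

The best result I know for general boundary conditions, finite smoothness and data of negative order in domains is that of Denk, Ploß, Rau and Seiler [DPRS, Theorem 4.9, Corollary 4.10]. For $f\in L^p$ and compact $\Gamma$, their corollary gives a unique solution of regularity $H^\tau_p$ under these assumptions:

- $\tau\ge0$, and $s_j>-1$ for all $j$;
- $\Gamma\in C^{2m+\lceil 2m-\tau\rceil}$;
- $a_\alpha\in BUC^{\lfloor 2m-\tau\rfloor+1}$ (or $BUC^{\lceil 2m-\tau\rceil}$ for lower-order terms) and $b_{j\beta}\in BUC^{2m-m_j}$, with further conditions at infinity.

They reach all orders only in the half-space, where [Hu] also treats negative orders.

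For $C^\infty$ domains and coefficients, data of all orders are classical [LM, Ro, GK]; see also [CM]. Abels, Grubb and Wood [AGW] treat second-order operators with $p=2$ and Dirichlet data down to $H^{-1/2}$. Their boundaries are slightly more general than $C^{3/2+\varepsilon}$, and their coefficients lie in $H^1_q$, $q>n$.

For data of positive order, general boundary conditions are treated in [MS] and, in weighted spaces, in [HL]. Particular problems on rough domains are treated in [MMS, BMP] (Dirichlet), [DL] (oblique derivative) and [DR] (clamped plate).

### Setting

$C^\varrho$ denotes the space of bounded Hölder functions, and means $BUC^\varrho$ for integer $\varrho\ge0$. We assume that $\Omega$ is *uniformly $C^r$* with $r\ge1$. This means that $\Omega=\{\rho>0\}$, where $\rho\in C^r(\mathbb R^n)$ and $\inf(|\rho|+|\nabla\rho|)>0$. The half-space and all $C^r$ domains with compact boundary are included. The coefficients, extended to $\mathbb R^n$, satisfy $a_\alpha\in C^\kappa$ with $\kappa\ge0$ and $b_{j\beta}\in C^{\varrho_j}$.

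We assume *uniform parameter-ellipticity* in a closed sector $\Sigma$. That is, the principal parts $A^0,B^0$ frozen at a point (with the inner normal, at boundary points), and all limits of such data, satisfy:

- $\lambda\ne A^0(\xi)$ for $0\neq(\xi,\lambda)\in\mathbb R^n\times\Sigma$;
- for $0\ne(\xi',\lambda)\in\mathbb R^{n-1}\times\Sigma$, the operator $B^0(\xi',D_t)|_{t=0}$ maps the decaying solutions of $(\lambda-A^0(\xi',D_t))v=0$, $t>0$, bijectively onto $\mathbb C^m$.

Our only other hypothesis is

$$1-r<s_j<r,\qquad \kappa>-s_j,\qquad \varrho_j>|s_j|\qquad(j=1,\dots,m).\tag{H}$$

The first condition is the usual range in which $B^{s_j}(\Gamma)$ is independent of the charts. The last is the usual condition for $b_{j\beta}$ to act on that space.

Put $\omega=|\lambda|^{1/2m}$ and $d_\omega=\min(\operatorname{dist}(\cdot,\Gamma),1/\omega)$. Define spaces $X^\tau\subset W^{2m}_{p,\rm loc}(\Omega)$ and $Y^{\tau,\theta}\subset L^p_{\rm loc}(\Omega)$ by the norms

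$$\|u\|_{X^\tau_\omega}=\sum_{|\alpha|\le2m}\omega^{2m-|\alpha|}\|d_\omega^{2m-\tau}D^\alpha u\|_{L^p},\qquad \|f\|_{Y^{\tau,\theta}_\omega}=\omega^{-\theta}\|d_\omega^{2m-\tau-\theta}f\|_{L^p}.$$

As in [GK, DPRS], the other parameter-dependent norms are defined by dilation:

$$\|g\|_{B^\sigma_\omega}=\omega^{\sigma-\frac{n-1}p}\|g(\cdot/\omega)\|_{B^\sigma(\omega\Gamma)},\qquad \|u\|_{H^\tau_{p,\omega}}=\omega^{\tau-\frac np}\|u(\cdot/\omega)\|_{H^\tau_p(\omega\Omega)}.$$

### Results

**Theorem 1.** *Let $\tau\in(-\infty,2m]$, assume* (H), *and let $\theta\ge0$ satisfy $\theta>-s_j$ for all $j$. There are $\lambda_0$ and $C$ such that the following holds for $\lambda\in\Sigma$, $|\lambda|\ge\lambda_0$.*

*(a) Let $u\in X^\tau$ and $f=(\lambda-A)u\in Y^{\tau,\theta}$. In every graph chart $\{x_n>h(y)\}$ and for $|\beta|\le m_j$, the functions $D^\beta u(y,h(y)+t)$ converge as distributions when $t\downarrow0$. The limits define a chart-independent trace $\gamma D^\beta u$, and*
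$$\|\gamma D^\beta u\|_{B^{s_j}_\omega}\le C\big(\|u\|_{X^\tau_\omega}+\|f\|_{Y^{\tau,\theta}_\omega}\big).$$

*(b) For all $f\in Y^{\tau,\theta}$ and $g_j\in B^{s_j}(\Gamma)$, problem* (1.1) *has exactly one solution $u\in X^\tau$, and*
$$\|u\|_{X^\tau_\omega}\le C\Big(\|f\|_{Y^{\tau,\theta}_\omega}+\sum_j\|g_j\|_{B^{s_j}_\omega}\Big).\tag{1.2}$$

**Corollary 2.** *Let $\tau\le2m$, assume* (H), *and let $\lambda\in\Sigma$ be large. The traces above exist for every $u\in H^\tau_p(\Omega)\cap W^{2m}_{p,\rm loc}(\Omega)$ with $(\lambda-A)u\in L^p(\Omega)$. For $f\in L^p(\Omega)$ and $g_j\in B^{s_j}(\Gamma)$, problem* (1.1) *has exactly one solution in this class, and*
$$\|u\|_{H^\tau_{p,\omega}}\le C\Big(\omega^{\tau-2m}\|f\|_{L^p}+\sum_j\|g_j\|_{B^{s_j}_\omega}\Big).$$

Theorem 8 below shows that the thresholds for negative order in (H) are sharp, including the strictness of the inequalities.

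**What is new.** The hypotheses of [DPRS, Corollary 4.10] imply (H). We remove the restrictions $s_j>-1$ and $\tau\ge0$, the compactness of $\Gamma$, and the conditions at infinity. We also replace their smoothness assumptions by (H). For example:

- For a fourth-order operator with clamped conditions and normal derivative prescribed in $L^p(\Gamma)$, [DPRS] needs a $C^7$ boundary and $C^3$ coefficients in $A$. We need $C^{1+\varepsilon}$ and $C^\varepsilon$.
- White noise on a compact $\Gamma$ lies almost surely in $B^\sigma$ for $\sigma<-(n-1)/2$ (see [Ve]). It is therefore an admissible datum for second-order problems if $r>(n+1)/2$ and $\kappa,\varrho_1>(n-1)/2$. For $n\ge3$ it is excluded by the condition $s_j>-1$.

I do not treat the distributional right-hand sides $f\in H^{s_0}_p$, $-1+1/p<s_0<0$, or the classical range $\tau>2m$, both of which [DPRS, Theorem 4.9] also allows. Nor do the Hölder classes used here contain the finer classes available for the particular problems cited above.

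**Method.** We never transform the operator to flat coordinates, since that differentiates the boundary $2m$ times. Instead we pull back the array of Cartesian derivatives of $u$. It satisfies an overdetermined first-order system involving only $\nabla h$. We measure it in norms that combine power weights, as in [HL], with negative tangential smoothness, as in [DPRS]. The weight carries as much of the roughness as the traces permit, and only the remainder costs smoothness of the coefficients. Proposition 6 is a weighted form of partial hypoellipticity at the boundary [Hö]. The dummy index in Section 4 is a form of Agmon's device [Ag].

## 2. Preliminaries

Put $M=2m$, $\nu=\min m_j$ and $\mu=\max m_j$. Besides Mikhlin's theorem, we use the following standard facts.

**(F1)** Multiplication by $a\in C^\varrho$ has norm at most $C\|a\|_{C^\varrho}$ on $H^\sigma_p$ and on $B^\sigma$ if $|\sigma|<\varrho$ [Tr, 4.2.2]. On $H^0_p=L^p$ this also holds for $\varrho=0$.

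**(F2)** The norms of $H^\sigma_p$ and $B^\sigma$ are equivalent to the $\ell^p$-sums of the norms of the pieces under a uniform partition of unity [Tr, 2.4.7]. $C^r$ diffeomorphisms preserve $B^\sigma$ if $1-r<\sigma<r$ [Sc]. We define $B^\sigma(\omega\Gamma)$ by such an $\ell^p$-sum over graph charts of a fixed size.

**(F3)** (Agmon, Agranovich–Vishik; see [ADF], and [Am] for uniformly regular domains.) If $\rho$ and all coefficients are in $BUC^\infty$, then
$$T_\lambda=(\lambda-A,B):W^M_p(\Omega)\to L^p(\Omega)\times\prod_jB^{M-m_j-1/p}(\Gamma)$$
is an isomorphism for large $\lambda\in\Sigma$.

**(F4)** If $A^0$ is elliptic and homogeneous of order $M$ with constant coefficients, and $\mathsf B$ is a ball of radius $\delta$, then
$$\|\nabla^Mv\|_{L^p(\mathsf B)}\le C\big(\|A^0v\|_{L^p(2\mathsf B)}+\delta^{-1}\inf_c\|\nabla^{M-1}v-c\|_{L^p(2\mathsf B)}\big).$$
This is the interior $L^p$ estimate, applied after subtracting a polynomial of degree $M-1$.

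**Scaling.** Replace $\Omega$ by $\omega\Omega$, $\lambda$ by $\lambda/|\lambda|$, and the coefficients by $\omega^{|\alpha|-M}a_\alpha(\cdot/\omega)$ and $\omega^{|\beta|-m_j}b_{j\beta}(\cdot/\omega)$. Every term of (1.2) becomes $\omega^{\tau-n/p}$ times the corresponding norm with parameter $1$. So we work with the rescaled problem, where $|\lambda|=1$, and write $X,Y,d$ for the objects with parameter $1$.

Given $R\ge1$, the following holds for $\omega\ge\omega_0(R)$ at every $x_0\in\Gamma$. Take coordinates centred at $x_0$ with the $x_n$-axis along the inner normal, and freeze $A^0,B^0$ at $x_0$. In the ball of radius $10nR$ we have $\Omega=\{x_n>h(y)\}$, and there

$$\|\nabla h\|_{C^{r-1}},\quad \|\text{coefficients of }A-A^0\|_{C^\kappa},\quad\|\text{coefficients of }B_j-B_j^0\|_{C^{\varrho_j}}\ \le\ 1/R.\tag{2.1}$$

**Exponents.** The $Y$-norm increases with $\theta$, so we may decrease $\theta$. Take $\theta=0$ if $s>\mu$, and $\theta$ slightly larger than $\mu-s$ otherwise. By (H) we can arrange that
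$$\mu<s+\theta\le M-1/p,\qquad\text{and}\qquad\theta=0\ \text{ or }\ \theta<\min(\kappa,r-1).$$
Fix $\eta\in(0,1/p)$ with $s-\nu+\eta<r$, and put
$$q_l=\max(l-s-\theta,\eta)\qquad(\nu\le l\le M).$$
Then $q_M=M-s-\theta$ and $q_{l+1}-1\le q_l\le q_{l+1}$.

Call $\sigma$ *admissible* if $\sigma=0$ or $|\sigma|<r-1$. By (F1), $\nabla h$ then acts on $H_p^\sigma$. Every $\sigma\in[-\theta,0]$ is admissible. So is
$$s-l+q_l=\max(-\theta,\,s-l+\eta)\qquad\text{for }l>\nu.\tag{2.2}$$

## 3. Estimates in the half-space

Write $(y,t)\in\mathbb R^{n-1}\times(0,\infty)$, $\underline t=\min(t,1)$ and $\Lambda=(1-\Delta_y)^{1/2}$. Let $\|\cdot\|_\sigma$ be the norm of $H_p^\sigma(\mathbb R^{n-1})$, and let $\Delta_k$, $k\ge0$, be the Littlewood–Paley blocks in $y$. For $q>0$ put
$$\|F\|_{\mathcal L^\sigma_q}=\Big(\int_0^\infty \underline t^{\,qp-1}\|F(t)\|_{\sigma+q}^p\,dt\Big)^{1/p}.$$
All functions in this section vanish for large $t$.

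**Lemma 3.** *If $q'>0$ and $q-1\le q'\le q$, then $\|F\|_{\mathcal L^\sigma_{q'}}\le C(\|F\|_{\mathcal L^\sigma_q}+\|\partial_tF\|_{\mathcal L^{\sigma-1}_q})$.*

*Proof.* We may assume $\vartheta=q-q'>0$. Put $G=\Lambda F-\partial_tF$ and $N(t)=\|G(t)\|_{\sigma+q-1}$. Then $F(t)=\int_t^\infty e^{-(t'-t)\Lambda}G(t')\,dt'$, so Mikhlin's theorem gives
$$\|F(t)\|_{\sigma+q'}\le C\int_t^\infty(t'-t)^{\vartheta-1}e^{-(t'-t)/2}N(t')\,dt'.$$
The contribution of $t'>2$ is in $L^p(0,\infty)$ by Young's inequality and is bounded on $(0,1)$ by Hölder's inequality. This suffices because $q'>0$.

The contribution of $N_0=N1_{(0,2)}$ vanishes for $t>2$. Multiplied by $t^{q'}$, it is at most
$$C\int_1^\infty(z-1)^{\vartheta-1}z^{-q}\,(zt)^qN_0(zt)\,dz .$$
Apply Minkowski's inequality in $L^p(dt/t)$. The $z$-integral converges because $0<\vartheta<q$. ∎

**Lemma 4.** *Let $q$ range over a finite subset of $(0,1)$. Suppose that $F\in\sum_q\mathcal L^\sigma_q$ and $\partial_tF\in\sum_q\mathcal L_q^{\sigma-1}$, both with norm at most $1$. Then $F(0)$ exists, and with $\delta=1-\max q$,*
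$$\|F(0)\|_{B^\sigma}\le C,\qquad\|F(t)-F(0)\|_{\sigma-1}\le Ct^\delta\quad(t\le1).$$

*Proof.* Existence and the second bound follow by integrating $\partial_tF$ and using Hölder's inequality. Write $F=\sum F_q$ and $\partial_tF=\sum G_q$. Averaging $F(0)=F(t)-\int_0^t\partial_tF$ over $0<t<2^{-k}$ gives
$$2^{k\sigma}\|\Delta_kF(0)\|_{L^p}\le C\sum_q\int_0^{2^{-k}}(2^kt)^{1-q}\,t^q\big(\|F_q(t)\|_{\sigma+q}+\|G_q(t)\|_{\sigma+q-1}\big)\frac{dt}t .$$
Since $q<1$, Schur's test bounds the $\ell^p$-norm in $k$. ∎

For $0\le l\le M$ define the sum space
$$\mathcal N_l=\sum_{\nu\le i\le\max(l,\mu+1)}\mathcal L^{s-l}_{q_i}.$$
Every weight $q$ occurring in $\mathcal N_l$ satisfies
$$q<\max(1,l-\mu),\qquad q\le M-s.\tag{3.1}$$
A tangential Fourier multiplier of integer order $k$ maps $\mathcal N_l$ to $\mathcal N_{l+k}$ if $k\ge0$ or $l\le\mu+1$.

Fix a smooth $\phi$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $K\ge1$ put
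$$\Pi_t=\phi(t\Lambda/K),\qquad [F]=\|t^{M-s}\,\Pi_tF(t)\|_{L^p((0,2),\,dt/t;\,L^p)} .$$
The operators $(t\Lambda)^{M-s-q}\Pi_t$ are bounded uniformly in $t$ when $q\le M-s$. Hence
$$[F]\le C_K\|F\|_{\mathcal N_M}.\tag{3.2}$$

For frozen operators, write $\lambda-A^0=\sum_{k\le M}A_k(D_y)D_t^k$ and $B^0_j=\sum_{k\le m_j}B_{jk}(D_y)\gamma D_t^k$.

**Lemma 5.** *Let $w_k\in\mathcal N_k$ for $0\le k\le M$, and suppose $G_k=D_tw_k-w_{k+1}\in\mathcal N_{k+1}$ for $k<M$. Put $F=\sum_kA_kw_k$ and $g_j^0=\sum_kB_{jk}w_k(0)$. Then*
$$\sum_{k<M}[\Lambda^{M-k}w_k]\le C_K\Big(\|F\|_{\mathcal N_M}+\sum_{k<M}\|G_k\|_{\mathcal N_{k+1}}+\sum_j\|g^0_j\|_{B^{s_j}}\Big),$$
*uniformly in the frozen data and in $\lambda\in\Sigma$ with $|\lambda|=1$.*

*Proof.* The traces $w_k(0)$, $k\le\mu$, exist by Lemma 4. Since $A_M$ is a nonzero constant, we can eliminate $w_M$. The vector $V=(\Lambda^{-k}w_k)_{k<M}$ then satisfies
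$$\partial_tV=\Lambda\mathcal MV+\mathcal H,\qquad\mathcal BV|_{t=0}=\mathbf g:=(\Lambda^{-m_j}g_j^0)_j .$$
The norms of $\Lambda^k\mathcal H_k$ in $\mathcal N_{k+1}$ and of $\mathbf g$ in $B^s$ are controlled by the right side of the claim.

Here $\mathcal M$ is $i$ times a companion matrix. The symbols of $\mathcal M$ and $\mathcal B$ are smooth functions of $(1,\xi)/\langle\xi\rangle$ on the closed hemisphere. By parameter-ellipticity, $\mathcal M$ has no eigenvalue on the imaginary axis. Let $P_\pm$ be its spectral projections for $\pm\operatorname{Re}>0$. The restriction of $\mathcal B$ to the range of $P_-$ has an inverse $S$. By compactness, $P_\pm$ and $S$ are uniformly smooth on the hemisphere.

Put $L_k=(k-\mu)_+$. Only the columns $k\le\mu$ of $\mathcal B$ are nonzero, so only the columns $k\le\mu+l$ of $\mathcal B\mathcal M^l$ are nonzero. Therefore
$$\text{column $k$ of }\ \mathcal Be^{-z\mathcal M}\ \text{ vanishes to order $L_k$ at }z=0.\tag{3.3}$$

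Apply a compactly supported frequency cutoff, so that all operators are bounded on $L^p$. Set $\tilde V=e^{-t\Lambda\mathcal M}V$ and $\tilde{\mathcal H}=e^{-t\Lambda\mathcal M}\mathcal H$, so that $\partial_t\tilde V=\tilde{\mathcal H}$. By (3.1) and (3.3), $\mathcal B\tilde{\mathcal H}$ is integrable at $0$.

Also by (3.1), $\sum_{k>\mu}t^{L_k}\|V_k(t)\|_{L^p}$ lies in $L^p(dt/t)$ near $0$, so it tends to $0$ along a sequence. Hence $\mathcal B\tilde V(t)\to\mathbf g$ as $t\to0$, and
$$\mathcal B\tilde V(t)=\mathbf g+\int_0^t\mathcal B\tilde{\mathcal H},\qquad P_+\tilde V(t)=-\int_t^\infty P_+\tilde{\mathcal H}.$$
Since $I=S\mathcal B+(I-S\mathcal B)P_+$, we obtain
$$V(t)=e^{t\Lambda\mathcal M}S\mathbf g+\int_0^\infty\mathcal G(t\Lambda,t'\Lambda)\mathcal H(t')\,dt',$$
$$\mathcal G(z,z')=\begin{cases}e^{z\mathcal M}S\mathcal Be^{-z'\mathcal M},&z'<z,\\ e^{z\mathcal M}(S\mathcal B-I)e^{-z'\mathcal M}P_+,&z'>z.\end{cases}$$
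The cutoff can be dropped once $\Pi_t$ is applied. We now estimate $t^{M-s}\Pi_t\Lambda^MV(t)$, noting that $t\langle\xi\rangle\le2K$ on the support of $\Pi_t$.

The term with $\mathbf g$ has $L^p$-norm at most
$$C_K\sum_{2^kt\le4K}(2^kt)^{M-s}\,2^{ks}\|\Delta_k\mathbf g\|_{L^p}.$$
Since $s<M$, Schur's test bounds this in $L^p(dt/t)$ by $C_K\|\mathbf g\|_{B^s}$.

A summand $v\in\mathcal L_q^{s-1}$ of $\mathcal H_k$ contributes $\int_0^\infty T(t,t')\,(t')^q\Lambda^{s-1+q}v(t')\,dt'/t'$, where
$$T(t,t')=(t\Lambda)^{M-s}\,\Pi_t\,\mathcal G(t\Lambda,t'\Lambda)e_k\,(t'\Lambda)^{1-q}.$$
Use Mikhlin's theorem, with (3.3) for $t'<t$ and the exponential decay of $e^{-z'\mathcal M}P_+$ for $t'>t$. This gives
$$\|T(t,t')\|_{L^p\to L^p}\le C_K\begin{cases}(t'/t)^{L_k+1-q},&t'<t,\\(t/t')^{M-s}e^{-ct'},&t'>t.\end{cases}$$
In the second case we wrote $(t\Lambda)^{M-s}(t'\Lambda)^{1-q}=(t/t')^{M-s}(t'\Lambda)^{M-s+1-q}$. All three exponents are positive by (3.1). Schur's test finishes the proof, the factor $e^{-ct'}$ absorbing the difference between $t'$ and $\min(t',1)$. ∎

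## 4. Traces

In this section and the next, multi-indices have an additional entry $\alpha_0$. It counts towards $|\alpha|$, and $D_0$ is the identity. Thus $(D^\alpha u)_{|\alpha|=l}$ lists all derivatives of order at most $l$. The indices $0,\dots,n-1$ are called tangential. We write $\alpha=(\alpha',\alpha_n)$, and note that $\Lambda^2=\sum_{i<n}D_i^2$.

Take a graph chart and put
$$\Phi(y,t)=(y,h(y)+t),\qquad Q=(-4R,4R)^{n-1}\times(0,4R).$$
Let $u\in W^M_{p,\rm loc}(\Phi(Q))$ solve $(\lambda-A)u=f$. Put $u_\alpha=(D^\alpha u)\circ\Phi$ and
$$\mathcal E_f=\|\underline t^{\,M-\tau-\theta}f\circ\Phi\|_{L^p(Q)},\qquad\mathcal E=\mathcal E_f+\sum_{|\alpha|=M}\|\underline t^{\,M-\tau}u_\alpha\|_{L^p(Q)}.$$
For $\chi\in C_c^\infty((-4,4)^n)$ let $\chi_R=\chi(\cdot/R)$. Put $h_i=\partial_ih$ for $1\le i<n$, and $h_0=h_n=0$. The chain rule gives, for $|\alpha|<M$,
$$D_i(\chi_Ru_\alpha)=\chi_Ru_{\alpha+e_i}+h_i\chi_Ru_{\alpha+e_n}+R^{-1}(D_i\chi)_R\,u_{\alpha+e_0},\tag{4.1}$$
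where the last term is omitted for $i=0$.

**Proposition 6.** *For $\nu\le l=|\alpha|\le M$,*
$$\|\chi_Ru_\alpha\|_{\mathcal L_{q_l}^{s-l}}\le C\mathcal E.$$
*For $R\ge1$ the constant depends only on $\chi$, the exponents, the ellipticity constant, $\|\nabla h\|_{C^{r-1}}$ and $\|a_\alpha\|_{C^\kappa}$.*

*Proof.* Let $\mathrm P(l,q)$ be the statement that $\|\chi_Ru_\alpha\|_{\mathcal L^{s-l}_q}\le C_\chi\mathcal E$ for all $\chi$ and all $|\alpha|=l$. The statement $\mathrm P(M,M-s)$ holds by the definition of $\mathcal E$. We prove two implications.

(A) *If $s-l-1+q$ is admissible, $q'>0$ and $q-1\le q'\le q$, then $\mathrm P(l+1,q)$ implies $\mathrm P(l,q')$.*

By (4.1) and (F1), all $D_i(\chi_Ru_\alpha)$, $0\le i\le n$, are bounded in $\mathcal L_q^{s-l-1}$. The tangential ones bound $\chi_Ru_\alpha$ in $\mathcal L_q^{s-l}$. Now apply Lemma 3.

(B) *If $-\theta\le s-M+q\le0$, then $\mathrm P(M-1,q)$ implies $\mathrm P(M,q)$.*

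Let $\mathbf n=(0,-\nabla h,1)$. For $i<n$ and $|\beta|=M-1$ we have $u_{\beta+e_i}=D_iu_\beta+\mathbf n_iu_{\beta+e_n}$. By iteration, for $|\alpha|=M$ the difference $u_\alpha-\mathbf n^\alpha u_{Me_n}$ is a combination of these tangential derivatives $D_iu_\beta$, with coefficients polynomial in $\nabla h$.

Insert this into the equation. Up to sign, the coefficient of $u_{Me_n}$ is the principal symbol of $A$ at $(-\nabla h,1)$, which is bounded away from zero. So each $u_\alpha$ with $|\alpha|=M$ is a combination of $f\circ\Phi$ and the tangential $D_iu_\beta$, with coefficients in $C^{\min(\kappa,r-1)}$. These coefficients act on $H_p^{s-M+q}$. The terms $\chi_RD_iu_\beta$ are bounded in $\mathcal L^{s-M}_q$ by $\mathrm P(M-1,q)$. So is $\chi_Rf\circ\Phi$, because $q\ge M-s-\theta$ and $s-M+q\le0$. This proves (B).

Alternating (A) and (B) finitely often leads from $\mathrm P(M,M-s)$ to $\mathrm P(M,q_M)$. Then (A) and (2.2) give $\mathrm P(l,q_l)$ for $l=M-1,\dots,\nu$. ∎

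For $\nu\le l=|\alpha|\le\mu$ we have $q_l,q_{l+1}<1$. So (4.1) and Lemma 4 give
$$\|(\chi_Ru_\alpha)(0)\|_{B^{s-l}}\le C\mathcal E,\qquad\|(\chi_Ru_\alpha)(t)-(\chi_Ru_\alpha)(0)\|_{s-l-1}\le Ct^\delta\mathcal E.\tag{4.2}$$

**Lemma 7.** *Suppose that $(u,h,A)$ and a sequence $(u^k,h^k,A^k)$ satisfy the assumptions above on a fixed box $Q$, with uniform constants and bounded $\mathcal E$. Let $\nu\le|\alpha|\le\mu$. If $u^k_\alpha\to u_\alpha$ in $\mathcal D'(Q)$, then $(\chi_Ru^k_\alpha)(0)\to(\chi_Ru_\alpha)(0)$ weakly in $B^{s-|\alpha|}$.*

*Proof.* By (4.2) the traces are bounded. They differ by $O(\varepsilon^\delta)$ in $H_p^{s-|\alpha|-1}$, uniformly in $k$, from smooth averages over $\varepsilon<t<2\varepsilon$. These averages converge as distributions. ∎

**Proof of Theorem 1(a).** In a chart, $d\circ\Phi$ is locally comparable to $\underline t$. So the limits exist by (4.2) with $l=m_j$.

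To compare two charts near a boundary point, let $e$ be the vertical direction of the first, and put $u^\varepsilon=u(\cdot+\varepsilon e)$. These functions solve equations with translated coefficients. Their quantities $\mathcal E$ are bounded in both charts, because the exponents $M-\tau$ and $M-\tau-\theta$ are nonnegative. Each $u^\varepsilon$ is in $W^M_p$ up to the boundary, so its traces are the classical ones and agree in the two charts. Lemma 7 and (F2) carry this over to $u$.

The estimate follows by summing the $p$-th powers of (4.2) over charts of unit size. ∎

## 5. The a priori estimate

Let $u\in X$ solve (1.1) with $f\in Y$. We prove (1.2), which also gives uniqueness. We shall choose first $K$, then $R\ge4$, then $\omega\ge\omega_0(R)$. Constants $C$ do not depend on these choices.

Work at a point $x_0\in\Gamma$ with (2.1). Fix $\chi$ equal to $1$ on $[-2,2]^n$, and put
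$$U_\alpha=\chi_Ru_\alpha,\qquad E_{\alpha,i}=D_iU_\alpha-U_{\alpha+e_i}.$$
By (4.1), (2.1), (2.2) and Proposition 6,
$$\|E_{\alpha,i}\|_{\mathcal L^{s-l-1}_{q_{l+1}}}\le C\mathcal E/R\qquad(\nu\le l=|\alpha|<M).\tag{5.1}$$
Write $F\equiv_lF'$ if $\|F-F'\|_{\mathcal N_l}\le C\mathcal E/R$.

**Step 1: reduction to the model system.** For $k\ge\nu$ put $w_k=U_{ke_n}$. For $k<\nu$ put $N=\nu-k$ and
$$w_k=\sum_{|\beta'|=N}T_{\beta'}U_{(\beta',k)},\qquad T_{\beta'}=\frac{N!}{\beta'!}\Lambda^{-2N}D^{\beta'}.$$
The operators $T_{\beta'}$ have order $-N$, and $\sum T_{\beta'}D^{\beta'}=I$. By Proposition 6, $w_k\in\mathcal N_k$. We claim that
$$U_\alpha\equiv_{|\alpha|}D^{\alpha'}w_{\alpha_n}\quad(\nu\le|\alpha|\le M),\qquad D_tw_k\equiv_{k+1}w_{k+1}\quad(0\le k<M).\tag{5.2}$$

The first relation is trivial if $\alpha'=0$. Suppose next that $|\alpha|=\nu$ and $k=\alpha_n<\nu$. For $|\zeta|=\nu-1$ and $i,j<n$,
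$$D_jU_{\zeta+e_i}-D_iU_{\zeta+e_j}=E_{\zeta+e_i,j}-E_{\zeta+e_j,i}.$$
Let $|\beta'|=N$, and exchange the $N$ indices of $\alpha'$ and $\beta'$ one at a time. This expresses $D^{\beta'}U_{(\alpha',k)}-D^{\alpha'}U_{(\beta',k)}$ as a sum of tangential derivatives of order $N-1$ of the terms in (5.1) with $l=\nu$. Apply $T_{\beta'}$ and sum over $\beta'$. We find that $U_\alpha-D^{\alpha'}w_k$ has norm at most $C\mathcal E/R$ in $\mathcal L^{s-\nu}_{q_{\nu+1}}\subset\mathcal N_\nu$. The case $|\alpha|>\nu$ follows by induction from $U_{\zeta+e_i}=D_iU_\zeta-E_{\zeta,i}$.

For $k\ge\nu$ the second relation is (5.1). For $k<\nu$ we have
$$D_tU_{(\beta',k)}\equiv_{\nu+1}U_{(\beta',k+1)}\equiv_{\nu+1}D^{\beta'}w_{k+1}.$$
Applying $T_{\beta'}$ and summing completes the proof of (5.2).

**Step 2: low tangential frequencies.** Write $\lambda-A^0=\sum_{|\alpha|=M}c_\alpha D^\alpha$. By (5.2), and then by (2.1), Proposition 6 and (F1) on $H_p^{-\theta}$,
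$$\sum_kA_kw_k\equiv_M\sum_{|\alpha|=M}c_\alpha U_\alpha\equiv_M\chi_R\,f\circ\Phi .$$
The last function has $\mathcal N_M$-norm at most $C\mathcal E_f$.

For $|\beta|=m_j$ let $F_\beta=U_\beta-D^{\beta'}w_{\beta_n}$. By (5.1) and (5.2), $F_\beta\equiv_{m_j}0$ and $D_tF_\beta\equiv_{m_j+1}0$. Lemma 4 gives $\|F_\beta(0)\|_{B^{s_j}}\le C\mathcal E/R$. By (2.1), (4.2) and (F1), replacing $B_j^0$ by $B_j$ causes an error of the same size. Therefore
$$\Big\|\sum_kB_{jk}w_k(0)-\chi_Rg_j\Big\|_{B^{s_j}}\le C\mathcal E/R .$$

Put $Z=(U_\alpha)_{|\alpha|=M-1}$. Lemma 5, (5.2) and (3.2) now yield
$$[\Lambda Z]\le C_K\mathcal D,\qquad\mathcal D:=\mathcal E/R+\mathcal E_f+\sum_j\|\chi_Rg_j\|_{B^{s_j}}.\tag{5.3}$$

**Step 3: high tangential frequencies.** Split $Z=Z^\flat+Z^\sharp$ with $Z^\flat(t)=\Pi_tZ(t)$. Mikhlin's theorem gives $\|Z^\sharp(t)\|_{L^p}\le C(t/K)\|\Lambda Z(t)\|_{L^p}$. With (4.1) this implies
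$$\|t^{M-\tau-1}Z^\sharp\|_{L^p(t<2)}\le C\mathcal E/K.\tag{5.4}$$

Let $Q_1=(-R,R)^{n-1}\times(0,1)$ and $\mathfrak e=|f\circ\Phi|+R^{-1}\sum_{|\alpha|=M}|u_\alpha|$. On $2Q_1$ we have $\chi_R=1$ and
$$|A^0u|\circ\Phi\le C\mathfrak e+|Z|,\qquad \partial_tZ=\sum_{i<n}\mathcal C_iD_iZ+O(\mathfrak e),\tag{5.5}$$
with bounded constant matrices $\mathcal C_i$. Indeed, if $|\alpha|=M$ and $\alpha$ contains a tangential index $i$, then $u_\alpha=D_iu_{\alpha-e_i}+O(\mathfrak e)$. The remaining component $u_{Me_n}$ is obtained from the equation.

Cover $Q_1$ by Whitney cubes $W$ of side $\delta\approx t$. Choose them so that suitable fixed dilates $W^*=W'\times I$ lie in $2Q_1$, have bounded overlap, and satisfy $t\approx\delta$ on $W^*$. We also require $\Phi(W)\subset\mathsf B$ and $2\mathsf B\subset\Phi(W^*)$ for some ball $\mathsf B$ of radius comparable to $\delta$.

Let $\bar Z(t)$ be the average of $Z(\cdot,t)$ against a normalized smooth bump on $W'$. Poincaré's inequality in $t$ gives, in $L^p(W^*)$,
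$$\inf_c\|Z-c\|\le\|Z-\bar Z\|+C\delta\|\partial_t\bar Z\|.$$
In the first term, apply Poincaré's inequality in $y$ to $Z^\flat$. In the second, use (5.5) and move the $y$-derivatives of $Z^\sharp$ onto the bump. Together with (F4), this gives
$$\sum_{|\alpha|=M}\|u_\alpha\|_{L^p(W)}\le C\big\|\mathfrak e+t^{-1}|Z^\sharp|+|Z^\flat|+|\nabla_yZ^\flat|\big\|_{L^p(W^*)}.$$
Multiply by $\delta^{M-\tau}$ and sum $p$-th powers over $W$. By (5.3) and (5.4),
$$\sum_{|\alpha|=M}\|t^{M-\tau}u_\alpha\|_{L^p(Q_1)}\le C\mathcal E/K+C_K\mathcal D.\tag{5.6}$$

**Step 4: summation.** Let $x_0$ run through a maximal $R/4$-separated subset of $\Gamma$. The sets $\Phi(Q_1)$ cover $\{d<1/2\}$, and the overlap of the sets $\Phi(Q)$ is bounded independently of $R$. So (5.6) and (F2) give
$$\|u\|_{X(d<1/2)}\le\Big(\frac CK+\frac{C_K}R\Big)\|u\|_X+C_{K,R}\Big(\|f\|_Y+\sum_j\|g_j\|_{B^{s_j}(\Gamma)}\Big).$$

For large $\omega$, every $v\in W^M_p$ supported in $\{d\ge1/4\}$ satisfies $\|v\|_{W^M_p}\le C\|(\lambda-A)v\|_{L^p}$. For frozen coefficients this is Mikhlin's theorem. The general case follows with a partition of unity at a large fixed scale, since the commutators and the oscillation of the coefficients are then small.

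Apply this to $v=\psi u$, where $\psi$ has bounded derivatives, vanishes for $d\le1/4$, and equals $1$ for $d\ge1/2$. We get
$$\|u\|_X\le C\big(\|f\|_Y+\|u\|_{X(d<1/2)}\big).$$
Choose $K$ and then $R$ large, and absorb the finite quantity $\|u\|_X$. This proves (1.2). ∎

The constants $\lambda_0$ and $C$ depend only on the exponents, the norms and moduli of continuity of $\rho$, $\nabla\rho$ and the coefficients, the lower bound for $|\rho|+|\nabla\rho|$, and a compact set of parameter-elliptic frozen data.

## 6. Existence, and proof of Corollary 2

**Proof of existence in Theorem 1(b).** Return to the original variables. Mollify $\rho$ and all coefficients to obtain problems $(\Omega^k,A^k,B^k)$ covered by (F3). Parameter-ellipticity is an open condition. So for large $k$ these problems satisfy (1.2) with $\lambda_0$ and $C$ independent of $k$.

We first show that $T^k_\lambda$ is invertible for *all* $\lambda\in\Sigma$ with $|\lambda|\ge\lambda_0$. By (F3), applied at one large value of the parameter,
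$$\|v\|_{W^M_p}\le C_{k,\lambda}\big(\|T^k_\lambda v\|+\|v\|_{L^p}\big).$$
Splitting off a thin boundary strip gives $\|v\|_{L^p}\le\varepsilon\|v\|_{W^1_p}+C_\varepsilon\|v\|_X$. Since $\tau+\theta\le M$, we have $W^M_p\subset X$ and $L^p\subset Y$, so (1.2) gives $\|v\|_X\le C_{k,\lambda}\|T^k_\lambda v\|$. Thus $T^k_\lambda$ is injective with closed range. Its index is constant along rays and vanishes for large $|\lambda|$, so it is invertible.

Now fix $\lambda$. By linearity, density, (1.2) and part (a), it suffices to solve (1.1) when $f\in C_c^\infty(\Omega)$ and the $g_j$ are test functions of $y$ in a single graph chart. In each chart of $\Gamma$, the boundary $\Gamma^k$ is locally the graph of a function $h^k$. These functions are bounded in $C^r$ and converge to $h$ in $C^1$. Define $g_j^k$ on $\Gamma^k$ by the same function of $y$ as $g_j$, and put $u^k=(T^k_\lambda)^{-1}(f,g^k)$.

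By (1.2), the norms $\|u^k\|_{X(\Omega^k)}$ are bounded. A subsequence converges weakly in $W^M_{p,\rm loc}(\Omega)$ to some $u\in X$ with $(\lambda-A)u=f$. By Lemma 7, in each chart the traces $\gamma D^\beta u^k$, $|\beta|\le m_j$, converge locally weakly in $B^{s_j}$ to $\gamma D^\beta u$.

The functions $b^k_{j\beta}(y,h^k(y))$ converge uniformly and are bounded in $C^{\min(\varrho_j,r)}$. Since $\min(\varrho_j,r)>|s_j|$, they converge in $C^\varrho$ for some $\varrho>|s_j|$, and hence as multipliers on $B^{s_j}$. Therefore $B_ju=\lim g_j^k=g_j$. ∎

**Proof of Corollary 2.** Take $\theta=M-\tau$, so that $\|f\|_{Y^{\tau,\theta}_\omega}=\omega^{\tau-M}\|f\|_{L^p}$. We prove two inclusions for the rescaled problem.

*First, $X^\tau\subset H^\tau_p(\Omega)$, uniformly in $\omega$.* By (F2) it suffices to consider a Lipschitz graph domain. There Hardy's inequality
$$\|d^{-\sigma}\varphi\|_{L^{p'}}\le C\|\varphi\|_{H^\sigma_{p'}(\mathbb R^n)}\qquad(\varphi\in C_c^\infty(\Omega),\ \sigma\ge0)$$
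holds. For integer $\sigma$ it is the one-dimensional inequality, and the other cases follow by complex interpolation. By duality, $\|D^\alpha u\|_{H_p^{\tau-M}(\Omega)}\le C\|u\|_X$ for $|\alpha|\le M$.

Now use Calderón's representation $u=\sum_{|\alpha|\le M}k_\alpha*D^\alpha u$. The kernels have compact support in a fixed downward cone, and their Fourier transforms are symbols of order $-M$. They therefore map $H_p^{\tau-M}(\Omega)$ to $H^\tau_p(\Omega)$. This proves the inclusion, and with it existence and the estimate.

*Second, if $u\in H^\tau_p(\Omega)\cap W^M_{p,\rm loc}(\Omega)$ and $f=(\lambda-A)u\in L^p$, then $u\in X^{\tau'}$ for all $\tau'<\tau$.* Let $G\Subset\Omega$ be open, $d_G=\min(1,\operatorname{dist}(\cdot,\partial G))$ and $J=(D^\alpha u)_{|\alpha|\le M}$. Cover $G$ by balls $\mathsf B$ of dyadic radii $\delta\approx\varepsilon d_G$, such that the balls $3\mathsf B\subset G$ have overlap bounded independently of $G$ and $\varepsilon$.

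Let $\varphi_{\varepsilon\delta}$ be a mollifier at scale $\varepsilon\delta$. Derivatives of $u$ of order less than $M$ differ from their mollifications by at most $C\varepsilon\delta\|J\|_{L^p(3\mathsf B)}$ in $L^p(2\mathsf B)$. So (F4), with coefficients frozen at the centre, and Poincaré's inequality give
$$\|J\|_{L^p(\mathsf B)}\le C\|f\|_{L^p(2\mathsf B)}+o(1)\|J\|_{L^p(3\mathsf B)}+C\|\varphi_{\varepsilon\delta}*J\|_{L^p(2\mathsf B)},$$
where $o(1)\to0$ as $\varepsilon\to0$.

Multiply by $d_G^{M-\tau'}$ and sum $p$-th powers. For small $\varepsilon$ the middle term is absorbed; it is finite because $G\Subset\Omega$. The $\ell^p$-sum of the norms $\|\varphi_{\varepsilon\delta}*J\|_{L^p(2\mathsf B)}$ over balls of one radius $\delta$ is at most $C_\varepsilon\delta^{\tau-M}\|u\|_{H^\tau_p}$. The dyadic sum $\sum\delta^{\tau-\tau'}$ converges. Hence
$$\|d_G^{M-\tau'}J\|_{L^p(G)}\le C\big(\|f\|_{L^p}+\|u\|_{H_p^\tau}\big),$$
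and we let $G$ exhaust $\Omega$.

Condition (H) remains true for $\tau'$ slightly below $\tau$. Theorem 1 for such a $\tau'$ gives the traces and uniqueness. ∎

## 7. Sharpness

For fixed large $\lambda$ and $\Omega'\Subset\Omega$, Theorem 1 implies the much weaker estimate
$$\|u\|_{L^1(\Omega')}\le C\sum_j\|B_ju\|_{B^{s_j}(\Gamma)}\qquad\text{whenever }u\in X^\tau,\ (\lambda-A)u=0.\tag{7.1}$$
At the endpoints of (H), even this fails among solutions with classical boundary values.

**Theorem 8.** *Let $\varsigma>0$ be a non-integer.*

*(i) Let $n\ge2$, let $m_1,\dots,m_m<2m$ be distinct, and suppose $s_j=-\varsigma$ for some $j$. There is a parameter-elliptic problem on a smooth bounded domain, with smooth boundary operators and $a_\alpha\in C^\varsigma$, for which* (7.1) *fails for all large $\lambda>0$.*

*(ii) The same holds with $A$ smooth and $b_{j\beta}\in C^\varsigma$, the other boundary operators being smooth.*

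*(iii) There is a bounded planar $C^{1+\varsigma}$ domain on which* (7.1) *fails for the Dirichlet Laplacian with $s_1=-\varsigma$, for all $\lambda>0$. Here $B^{-\varsigma}(\Gamma)$ is defined by arclength.*

*Proof.* The lacunary series $\mathcal W(z)=\sum_k2^{-k\varsigma}z^{2^k}$ belongs to $C^\varsigma$ on the closed unit disc. Its real part is not in $B^\varsigma_{p'p'}(S^1)$, because each dyadic block contributes equally to the norm. Using this series in one local coordinate, we also get a strictly positive $w\in C^\varsigma(S^{n-1})\setminus B^\varsigma_{p'p'}(S^{n-1})$.

(i), (ii). On the shell $1<|x|<2$ use polar coordinates $x=t\vartheta$. For positive functions $a,b$ on the sphere, let
$$A=-D_t^{2m}-a(\vartheta)(-\Delta_{S^{n-1}})^m,\qquad B_j=b(\vartheta)\gamma D_t^{m_j},\qquad B_l=\gamma D_t^{m_l}\quad(l\ne j).$$
This problem is parameter-elliptic for $\operatorname{Re}\lambda\ge0$. Indeed, the stable characteristic roots have the form $\zeta_0e^{i\pi k/m}$, $0\le k<m$. Up to nonzero row factors, the Lopatinskii matrix is therefore the Vandermonde matrix of the distinct numbers $e^{i\pi m_l/m}$.

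Let $\psi$ be smooth on the sphere. Theorem 1, with $\tau=2m$ and $b=1$, gives $u\in W^{2m}_p$ with $(\lambda-A)u=0$, with $D_t^{m_j}u=\psi$ on the inner sphere, and with all other boundary data zero. The function
$$v(t)=\int_{S^{n-1}}u(t\vartheta)\,a(\vartheta)^{-1}d\vartheta$$
solves $(\lambda+D_t^{2m})v=0$. The solutions of this equation form a finite-dimensional space. So, with $\Omega'=\{5/4<|x|<7/4\}$,
$$\Big|\int\psi\,a^{-1}d\vartheta\Big|=|D_t^{m_j}v(1)|\le C\|u\|_{L^1(\Omega')}.$$
If (7.1) held, the left side would be at most $C\|b\psi\|_{B^{-\varsigma}}$. The functions $b\psi$ are dense in $L^p$, so duality would give $(ab)^{-1}\in B^\varsigma_{p'p'}$. This is false for $(a,b)=(1/w,1)$ and for $(a,b)=(1,1/w)$.

(iii). Define $\Psi$ on the unit disc by $\Psi'=e^{\varepsilon\mathcal W}$, with $\varepsilon>0$ so small that $\operatorname{Re}\Psi'>0$. Then $\Psi$ is conformal, and it is a $C^{1+\varsigma}$ diffeomorphism of the closed disc onto the closure of a domain $\Omega$.

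Take a nonzero test function $\varphi\ge0$ in the disc, and solve $(\lambda|\Psi'|^2-\Delta)G=\varphi$ with $G=0$ on $S^1$. By Schauder theory and Hopf's lemma, the inner normal derivative $k$ of $G$ is positive and lies in $C^{1+\varsigma}(S^1)$.

For $g\in C(\Gamma)$, let $u\in C(\overline\Omega)$ solve $(\lambda-\Delta)u=0$ with boundary value $g$. Interior estimates show that $u\in X^\tau$, since $\tau<1/p$. Green's formula gives
$$\int\varphi\,(u\circ\Psi)=\int_\Gamma g\,\Big(\frac k{|\Psi'|}\circ\Psi^{-1}\Big)\,dS .$$
So (7.1), duality and (F2) would imply $k/|\Psi'|\in B^\varsigma_{p'p'}(S^1)$. By (F1), $|\Psi'|^{-1}=e^{-\varepsilon\operatorname{Re}\mathcal W}$ would lie in the same space. Bounded elements of $B^\varsigma_{p'p'}(S^1)$ are stable under composition with smooth functions. Taking the logarithm would give $\operatorname{Re}\mathcal W\in B^\varsigma_{p'p'}(S^1)$, a contradiction. ∎
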